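\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LF}{\mathcal{F}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\area}{area}

\begin{document}

\title{A short construction of level lines of the\\ Gaussian free field with bounded boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Powell and Wu proved that a Gaussian free field whose boundary data is regulated, and stays away from
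the continuation threshold, has a level line which is a continuous transient curve. We give a short
proof, valid for all bounded measurable data satisfying the same inequalities. We solve an explicit
equation for the driving function, and deduce both continuity and transience from a supermartingale
attached to a single interior point. The proof uses no local sets, no convergence theorem for random
curves, and no earlier result on level lines or on the continuity of SLE.
\end{abstract}

\section{Introduction}

Although the Gaussian free field (GFF) is not a function, it has level lines. For the field in the
upper half plane $\HH$ with boundary values $-\lambda$ on $\R_-$ and $\lambda$ on $\R_+$, where
$\lambda=\pi/2$, the level line is $\SLE_4$ \cite{Dub09,SS13}. For piecewise constant boundary values it
is an $\SLE_4(\underline\rho)$ process, and the continuity of these processes was established through
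their coupling with the field \cite{MS16,WW17}. Powell and Wu \cite{PW17} treated boundary data $F$
which is \emph{regulated}, meaning that it has finite one-sided limits at every point including
$\infty$, and which satisfies, for some $c>0$,
\begin{equation}\label{eqn::gap}
F(x)\le\lambda-c\quad\text{for }x<0,\qquad F(x)\ge-\lambda+c\quad\text{for }x\ge0.
\end{equation}
The purpose of this paper is to give a direct proof of their existence theorem.

Let $(K_t,t\ge0)$ be a Loewner chain with continuous driving function $W$ and conformal maps $g_t$, and
put $f_t=g_t-W_t$. We regard the closed half-lines $\R_-$ and $\R_+$ as disjoint, with origins $0^-$ and
$0^+$. The \emph{image} $V_t(x)$ of $x\in\R_+$ is $g_t(x)$ if $x\notin K_t$, and otherwise it is the
limit of $g_t(y)$ as $y\downarrow\max(K_t\cap\R)$. Images of points of $\R_-$ are defined symmetrically.
We write $L_t=V_t(0^-)$ and $R_t=V_t(0^+)$. A bounded function on $\R$ is identified with its bounded
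harmonic extension to $\HH$.

\begin{definition}[\cite{MS16,WW17,PW17}]\label{def::levelline}
For $z\in\HH\setminus K_t$, let $\eta_t(z)$ be the value at $g_t(z)$ of the bounded harmonic function on
$\HH$ with boundary values
\[
-\lambda\ \text{ on }[L_t,W_t),\qquad \lambda\ \text{ on }[W_t,R_t),\qquad
F\circ g_t^{-1}\ \text{ elsewhere}.
\]
Suppose that $K$ is coupled with a zero boundary GFF $h$. Then $K$ is a level line of $h+F$ if, for
every finite $K$-stopping time $\tau$, conditionally on the chain up to time $\tau$, the restriction of
$h+F$ to $\HH\setminus K_\tau$ is distributed as $\eta_\tau$ plus a zero boundary GFF in
$\HH\setminus K_\tau$.
\end{definition}

\begin{theorem}[Coupling]\label{thm::coupling}
Let $F$ be a bounded Borel function satisfying \eqref{eqn::gap}. There is a coupling of a zero boundary
GFF $h$ with a Loewner chain $K$ in which $K$ is a level line of $h+F$. Almost surely, $K$ has a
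continuous driving function and is generated by a continuous curve $\gamma$ with $\gamma(t)\to\infty$ as
$t\to\infty$.
\end{theorem}

Regulated functions are bounded and Borel, so this contains \cite[Theorem 1.2]{PW17}. It also shows that
one-sided limits are not needed, which addresses a question raised in the introduction of that paper.

Let us compare with the earlier arguments. The proof in \cite{PW17} starts from the theory of level
lines with piecewise constant data \cite{MS16,WW17}. It develops a monotonicity principle by means of
local sets, derives crossing estimates from it, and extracts a limiting curve with the theorem of
Kemppainen and Smirnov \cite{KS17}. Lupu and Wu \cite{LW21} later gave a construction from
$\mathrm{CLE}_4$ and Brownian excursions, which again builds on the piecewise constant case. They allow
measure-valued data, with no gap $c$, on one boundary arc, but the data on the other arc is a prescribed
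constant.

Our proof uses none of these ingredients. Apart from textbook probability and complex analysis, it quotes
only a deterministic fact about the Loewner equation, Proposition \ref{prop::criterion}. It rests on
three points.
\begin{itemize}
\item The processes $\eta_t(z)$ are martingales as soon as
\begin{equation}\label{eqn::intro}
W_t=2B_t-\frac1\pi\int_\R\bigl(F(x)-\lambda\sgn x\bigr)\bigl(1-\partial_xV_t(x)\bigr)\,dx
\end{equation}
for a Brownian motion $B$. This equation involves no derivative of $F$ and no singular kernel, and it
can be solved by compactness.
\item For fixed $z$, the point $f_t(z)$ is unlikely to come close to $0$ inside a vertical cone. This is
the main estimate, and it follows from the explicit supermartingale \eqref{eqn::N}.
\item Integrating the estimate over $z$ bounds an area. The area controls the derivative of $f_t^{-1}$
on the imaginary axis for all $t\in[0,\infty)$ at once, and this leads to continuity and transience.
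\end{itemize}
The idea of obtaining the trace from the forward flow of fixed interior points is taken from Yuan
\cite{Yua21} and Margarint, Shekhar and Yuan \cite{MSY21}. They sum over a grid of points where we
integrate. The final passage from martingales to a coupling is the standard one of
\cite{Dub09,SS13,MS16}, also used in \cite{PW17}, and we write it out. Our contribution is the use of
\eqref{eqn::intro}, together with a one-point estimate which survives collisions with the boundary.

\begin{remark}
Powell and Wu go on to combine their existence theorem with local set arguments, and show that the level
line is simple, determined by the field, monotone in $F$ and reversible. We neither use nor reprove
these further theorems.
\end{remark}

\noindent\textbf{Outline.} Section \ref{sec::prelim} fixes notation. The three points above are the
subjects of Sections \ref{sec::driving}, \ref{sec::estimate} and \ref{sec::curve}. The field is
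constructed in Section \ref{sec::coupling}.

\section{Preliminaries}\label{sec::prelim}

\subsection{Loewner chains}

Let $W$ be continuous with $W_0=0$. For $z\in\overline\HH$, the solution of
$\partial_tg_t(z)=2/(g_t(z)-W_t)$, $g_0(z)=z$, exists until the time $T_z\in[0,\infty]$ at which
$f_t(z)$ reaches $0$. We have $K_t=\{z:T_z\le t\}$, and $f_t$ maps $H_t=\HH\setminus K_t$ conformally
onto $\HH$. The inverse $f_t^{-1}(w)$ is continuous in $(t,w)\in[0,\infty)\times\HH$, and each $f_t^{-1}$
is bounded on bounded sets. For $z\in\HH$ and $t<T_z$, set
\begin{equation}\label{eqn::YP}
Y_t(z)=\Im f_t(z),\qquad P_t(z)=\Im\frac{-1}{f_t(z)}=\frac{Y_t(z)}{|f_t(z)|^2},
\qquad\text{and note}\qquad d\log Y_t(z)=-\frac{2\,dt}{|f_t(z)|^2}.
\end{equation}
In particular $\Im f_t^{-1}(w)\ge\Im w$. The next statement holds for every continuous $W$.

\begin{proposition}[{\cite[Theorem 4.1]{RS05}}]\label{prop::criterion}
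If $\gamma(t)=\lim_{y\downarrow0}f_t^{-1}(iy)$ exists for all $t\ge0$ and is continuous in $t$, then
$\gamma$ generates the chain: $H_t$ is the unbounded component of $\HH\setminus\gamma[0,t]$ for all $t$.
\end{proposition}

\subsection{The Green's function and the GFF}

The zero boundary GFF in a domain is the centred Gaussian random distribution whose covariance kernel is
the Green's function. We normalize the latter by $G(z,w)=\log|z-\bar w|-\log|z-w|$ in $\HH$. The Green's
function of $H_t$ is $G_t(z,w)=G(g_t(z),g_t(w))$, and differentiating this expression gives
\begin{equation}\label{eqn::hadamard}
dG_t(z,w)=-4P_t(z)P_t(w)\,dt,\qquad z\neq w,\quad t<T_z\wedge T_w.
\end{equation}

\subsection{Contracting flows}

Put $\varphi=(F-\lambda\sgn)/\pi$. By \eqref{eqn::gap} we may fix $a\in(0,1)$ and $C<\infty$ such that
\[
|\varphi|\le C,\qquad \varphi\ge-(1-a)\ \text{ on }(0,\infty),\qquad
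\varphi\le1-a\ \text{ on }(-\infty,0).
\]
Consider a real function $V_t(x)$ which is continuous on $[0,\infty)\times\R_-$ and on
$[0,\infty)\times\R_+$, and such that $V_t(x)-V_0(x)\to0$ as $|x|\to\infty$ for each $t$. We call it a
\emph{contracting flow} if, whenever $x<y$ lie on the same half-line, $V_t(y)-V_t(x)$ is non-negative,
non-increasing in $t$, and equal to $y-x$ at $t=0$. The length lost by time $t$,
\[
\mu_t((x,y])=(y-x)-(V_t(y)-V_t(x)),
\]
then defines measures on $\R$ with $0\le\mu_s\le\mu_t\le\mathrm{Leb}$ for $s\le t$. Their tails are
\begin{equation}\label{eqn::tails}
\mu_t((x,\infty))=V_t(x)-V_0(x)\ \text{ for }x\in\R_+,\qquad
\mu_t((-\infty,x))=V_0(x)-V_t(x)\ \text{ for }x\in\R_-.
\end{equation}
Writing again $L_t=V_t(0^-)$ and $R_t=V_t(0^+)$, we see that $0\le dV_t(x)\le dR_t$ on $\R_+$ and
$dL_t\le dV_t(x)\le0$ on $\R_-$. Define
\[
A_t=\int\varphi\,d\mu_t .
\]
This is the last term of \eqref{eqn::intro}. The positive measure $\mu_t-\mu_s$ gives mass $R_t-R_s$ to
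$\R_+$ and mass $L_s-L_t$ to $\R_-$. Hence $|dA|\le C(dR-dL)$ and
\begin{equation}\label{eqn::drift}
(1-a)\,dL-C\,dR\ \le\ -dA\ \le\ (1-a)\,dR-C\,dL .
\end{equation}
Condition \eqref{eqn::gap} will be used only through \eqref{eqn::drift}.

\section{Construction of the driving function}\label{sec::driving}

\begin{proposition}\label{prop::driving}
There is a continuous process $W$ with $W_0=0$ whose Loewner chain has the following properties.
\begin{enumerate}
\item[(1)] Almost surely the images $V_t(x)$ form a contracting flow, $L\le W\le R$, and for every $x$
\begin{equation}\label{eqn::V}
(V_t(x)-W_t)\,dV_t(x)=2\,dt .
\end{equation}
\item[(2)] We have $W=2B-A$, where $B$ is a standard Brownian motion in the filtration of $W$.
\end{enumerate}
\end{proposition}

\begin{proof}
First, we solve a truncated equation. Fix $\eps\in(0,1)$ and let $k(u)=2/\max(u,\eps^2)$. Given a
continuous path $W$ started from $0$, replace the images by the solutions of
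\begin{align*}
\partial_tV_t(x)&=k(V_t(x)-W_t),& V_0(x)&=x+\eps, & x&\in\R_+,\\
\partial_tV_t(x)&=-k(W_t-V_t(x)),& V_0(x)&=x-\eps, & x&\in\R_-.
\end{align*}
The function $k$ is bounded, Lipschitz and non-increasing, and it vanishes at $+\infty$, so this is a
contracting flow. The corresponding $A$ is a non-anticipating functional of $W$, and it is Lipschitz in
$t$ with constant $4C/\eps^2$. By Girsanov's theorem for bounded drifts, there is a law for $W$ under
which $B=(W+A)/2$ is a standard Brownian motion in the filtration of $W$.

\medbreak
Second, we show that these laws are tight along any sequence $\eps\to0$. We work on a fixed interval
$[0,t_0]$. Let $\omega$ be the modulus of continuity of $2B$ on this interval, whose law does not depend
on $\eps$, and let
\[
\xi=\sup_{t\le t_0}\max(W_t-R_t,\,L_t-W_t,\,0).
\]
While $W\ge R$ we have $dR=2\eps^{-2}dt$, and $-dL\le\eps^{-1}dt$ because $W-L\ge R-L\ge2\eps$. At such
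times \eqref{eqn::drift} gives $d(W-R)\le2\,dB-v\,dt$, where $v=2a\eps^{-2}-C\eps^{-1}$. The case
$W\le L$ is symmetric. Thus $\xi\le\sup_{0\le\delta\le t_0}(\omega(\delta)-v\delta)$, and $\xi\to0$ in
probability as $\eps\to0$.

For $s<t$, let $\ell=\max(R_s,\max_{[s,t]}W)$. During $[s,t]$, the derivative of $(R-\ell)^2$ is at most
$4$ whenever $R>\ell$. So $R_t\le\ell+2\sqrt{t-s}$, and as $R_s\ge W_s-\xi$,
\begin{equation}\label{eqn::Rincrement}
R_t-R_s\le\max_{[s,t]}W-W_s+\xi+2\sqrt{t-s}.
\end{equation}
Now suppose that $W$ reaches the level $W_r+2m$ during $[r,r+\delta]$. We claim that
\begin{equation}\label{eqn::modulus}
am\le\omega(\delta)+\xi+(2+2C)\sqrt\delta .
\end{equation}
We may assume that $m\ge\xi+\sqrt\delta$. Let $t$ be the first time after $r$ at which $W=W_r+2m$, and
$s$ the last time before $t$ at which $W=W_r+m$. On $[s,t]$ we have $L\le L_r\le W_r+\xi$, hence
$W-L\ge\sqrt\delta$, and therefore $L_s-L_t\le2\sqrt\delta$. By \eqref{eqn::drift} and
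\eqref{eqn::Rincrement},
\[
m=W_t-W_s\le\omega(\delta)+(1-a)(m+\xi+2\sqrt\delta)+2C\sqrt\delta,
\]
which gives \eqref{eqn::modulus}. Downward movements of $W$ obey the same bound, and tightness follows.

\medbreak
Finally, we let $\eps\to0$. By Skorokhod's representation theorem, there are $\eps_n\to0$ and truncated
solutions such that, almost surely, $(W^n,B^n)$ converges locally uniformly to some $(W,B)$ and
$\xi^n\to0$ for every integer $t_0$. Fix such an outcome. The flows $V^n$ are $1$-Lipschitz in $x$, and
locally equicontinuous in $t$ by \eqref{eqn::Rincrement} and its mirror image. Let $V$ be a locally
uniform subsequential limit. For $x\in\R_+$, Fatou's lemma gives
\[
\int_0^t\frac{2\,ds}{\max(V_s(x)-W_s,0)}\le V_t(x)-x<\infty .
\]
So $V_s(x)>W_s$ for almost every $s$, and $V_s(x)\ge W_s$ for all $s$. On the open set of times where
the inequality is strict, the differential equation passes to the limit. On its complement both sides of
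\eqref{eqn::V} vanish. This proves \eqref{eqn::V} for $V$, and shows that $V_t(x)=g_t(x)$ for $t<T_x$.
At time $T_x$ we have $W\le V(0^+)\le V(x)=W$, and $V(x)-V(0^+)$ is non-increasing, so
$V_t(x)=V_t(0^+)$ for $t\ge T_x$. By continuity in $x$, it follows that $V_t(x)$ is the image of $x$
under the chain driven by $W$. The same holds on $\R_-$. The contraction property is preserved in the
limit, and $g_t(x)-x\to0$ as $|x|\to\infty$, so Item (1) holds.

By \eqref{eqn::tails}, $\mu^n_t(I)\to\mu_t(I)$ for every interval $I$, bounded or not. These finite
measures are all dominated by Lebesgue measure. Approximating $\varphi$ by step functions in $L^1$ of a
large interval, we get $A^n_t\to A_t$. Hence $W=2B-A$, and in particular $B$ is adapted to $W$. The
increments of $B^n$ after time $t$ are independent of $W^n|_{[0,t]}$, and this property passes to the
limit. This proves Item (2).
\end{proof}

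From now on $W$ is the process of Proposition \ref{prop::driving}, $K$ is its Loewner chain, and
$(\LF_t)$ is the usual augmentation of its filtration.

\section{An estimate for one interior point}\label{sec::estimate}

\begin{proposition}\label{prop::cone}
Let $\Delta_y=\{w:|\Re w|<\Im w<y\}$ and $\beta=a^2/(20(1+C))$. For all $z\in\HH$ and $y>0$,
\[
\PP\bigl(f_t(z)\in\Delta_y\text{ for some }t<T_z\bigr)\le4(1+C)\,(y/\Im z)^\beta .
\]
\end{proposition}

Throughout this section $z$ is fixed and omitted from the notation, and $t<T_z$. Since
$\langle W\rangle_t=4t$, It\^o's formula gives $d\log f_t=-dW_t/f_t$. By \eqref{eqn::V},
\[
d(g_t-V_t(x))=\Bigl(\frac{V_t(x)-W_t}{f_t}-1\Bigr)dV_t(x)=-\frac{g_t-V_t(x)}{f_t}\,dV_t(x).
\]
Taking imaginary parts of logarithms, we obtain
\begin{equation}\label{eqn::args}
d\arg(g_t-W_t)=P_t\,dW_t,\qquad d\arg(g_t-V_t(x))=P_t\,dV_t(x).
\end{equation}
We follow the three angles
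\[
\theta_L=\arg(g-L)\ \le\ \theta=\arg(g-W)\ \le\ \theta_R=\arg(g-R),
\]
which lie in $(0,\pi)$ and are equal at time $0$. By \eqref{eqn::args} and \eqref{eqn::drift}, the angle
$\theta_L$ decreases, $\theta_R$ increases, and
\begin{equation}\label{eqn::theta}
d\theta\le2P\,dB+(1-a)\,d\theta_R-C\,d\theta_L .
\end{equation}
Here and below, an inequality between differentials means that the difference is the differential of a
monotone process. Define $q$ by $q_0=0$ and
\begin{equation}\label{eqn::q}
dq=\frac{d\langle\theta\rangle}{2\theta^2}=\frac{\sin^2\theta}{\theta^2}\,\frac{2\,dt}{|f|^2}
=-\frac{\sin^2\theta}{\theta^2}\,d\log Y .
\end{equation}

\begin{lemma}\label{lem::supermartingale}
Let $b=a/2$ and $\alpha=b^2/(1+C)$. Then
\begin{equation}\label{eqn::N}
N=e^{\alpha q}\,\frac{\theta^b+C\theta_L^b}{\theta_R^b}
\end{equation}
is a positive local supermartingale on $[0,T_z)$, started from $1+C$.
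\end{lemma}

\begin{proof}
The function $u/\sin u$ increases on $(0,\pi)$, so
\[
\frac1\theta-\frac1{\theta_R}=\int_\theta^{\theta_R}\frac{du}{u^2}
\le\frac{\sin^2\theta}{\theta^2}\int_\theta^{\theta_R}\frac{du}{\sin^2u}
=\frac{\sin^2\theta}{\theta^2}(\cot\theta-\cot\theta_R)=\frac{\sin^2\theta}{\theta^2}\,\frac{R-W}{Y}.
\]
Multiplying by $d\theta_R=Y|f|^{-2}dR$ and using $(R-W)\,dR=2\,dt$, we find that
\begin{equation}\label{eqn::right}
\frac{d\theta_R}{\theta}\le d\log\theta_R+dq .
\end{equation}
On the other side, since $\theta_L\le\theta$, $b<1$ and $d\theta_L\le0$,
\begin{equation}\label{eqn::left}
-b\theta^{b-1}d\theta_L\le-d(\theta_L^b).
\end{equation}
It\^o's formula reads $d(\theta^b)=b\theta^{b-1}d\theta-b(1-b)\theta^b\,dq$. Put
$U=\theta^b+C\theta_L^b$ and $dM=2b\theta^{b-1}P\,dB$. Inserting \eqref{eqn::theta}, \eqref{eqn::right}
and \eqref{eqn::left} gives
\[
dU\le dM+b(1-a)\theta^b\,d\log\theta_R-b(a-b)\theta^b\,dq
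\le dM+bU\,d\log\theta_R-\alpha U\,dq,
\]
where we used $\theta^b\le U\le(1+C)\theta^b$. The processes $q$ and $\theta_R$ are continuous and
monotone, so $dN\le e^{\alpha q}\theta_R^{-b}\,dM$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop::cone}]
The inequalities \eqref{eqn::drift} are symmetric under reflection in the imaginary axis. So the lemma
also holds for the processes $\tilde q$, $\tilde N$ obtained by replacing $(\theta_L,\theta,\theta_R)$
with $(\pi-\theta_R,\pi-\theta,\pi-\theta_L)$. Since $\sin\theta\ge\frac2\pi\min(\theta,\pi-\theta)$,
Equation \eqref{eqn::q} gives
\[
\max(q_t,\tilde q_t)\ge\frac{q_t+\tilde q_t}2\ge\frac2{\pi^2}\log\frac{\Im z}{Y_t}
\ge\frac15\log\frac{\Im z}{Y_t}.
\]
If $f_t\in\Delta_y$, then $Y_t<y$ and both $\theta$ and $\pi-\theta$ exceed $\pi/4$. As $4^{-b}\ge1/2$
and $\beta=\alpha/5$, this forces $\max(N_t,\tilde N_t)\ge\frac12(\Im z/y)^\beta$. We conclude by the
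maximal inequality for positive local supermartingales, applied to $N$ and to $\tilde N$.
\end{proof}

For transience we need one more consequence of \eqref{eqn::args}.

\begin{lemma}\label{lem::escape}
Almost surely on $\{T_z=\infty\}$, the path $f_t(z)$ has no limit point in $\HH$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $d\theta=2P\,dB-P\,dA$ and $\int P\,|dA|\le C\int(d\theta_R-d\theta_L)\le C\pi$. Thus the local
martingale $\int P\,dB$ is bounded, and $\theta$ converges almost surely. The monotone process $Y$
converges too. If $f_t$ had a limit point $w\in\HH$, it would therefore converge to $w$. But then
\eqref{eqn::YP} would give $Y_t\to0$, a contradiction.
\end{proof}

\section{Continuity and transience}\label{sec::curve}

\begin{proposition}\label{prop::curve}
Almost surely, $K$ is generated by a continuous curve $\gamma$, and $\gamma(t)\to\infty$ as
$t\to\infty$.
\end{proposition}

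\begin{proof}
The map $\psi(z)=1/(z+i)$ sends $\overline\HH\cup\{\infty\}$ homeomorphically onto a closed disc, with
$\psi(\infty)=0$. Let $\Psi_t=\psi\circ f_t^{-1}$ and
\[
S(y)=\area\Bigl(\,\bigcup_{t\ge0}\Psi_t(\Delta_{2y})\Bigr).
\]
A point $\psi(z)$ belongs to this open set exactly when $f_t(z)\in\Delta_{2y}$ for some $t<T_z$. By
Proposition \ref{prop::cone} and Fubini's theorem,
\[
\E[S(y)]\le4(1+C)\int_\HH\Bigl(\frac{2y}{\Im z}\Bigr)^\beta\frac{d^2z}{|z+i|^4}=C'y^\beta,
\]
and $C'<\infty$ because $\beta<1$. The disc with centre $iy$ and radius $y/2$ lies in $\Delta_{2y}$. As
$\Psi_t$ is injective and $|\Psi_t'|^2$ is subharmonic, we have $\pi(y/2)^2|\Psi_t'(iy)|^2\le S(y)$ for
every $t$. Therefore
\[
\E\int_0^1\sup_{t\ge0}|\Psi_t'(iy)|\,dy\le\int_0^1\frac{2\sqrt{C'y^\beta}}{y}\,dy<\infty .
\]
It follows that, almost surely,
\begin{equation}\label{eqn::uniform}
\Psi_t(iy)\text{ converges as }y\downarrow0,\text{ uniformly in }t\in[0,\infty).
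\end{equation}
Write the limit as $\psi(\gamma(t))$. It is continuous in $t$, and $\gamma(t)\ne\infty$ because
$f_t^{-1}$ is bounded on bounded sets. By Proposition \ref{prop::criterion}, $\gamma$ generates $K$.

\medbreak
Next, we prove transience. Fix an outcome for which \eqref{eqn::uniform} holds and the conclusion of
Lemma \ref{lem::escape} holds for all $z\in\HH$ with rational coordinates. By \eqref{eqn::uniform}, it is
enough to show that $\Psi_t(iy)\to0$ as $t\to\infty$, for each $y>0$. If this fails, Montel's theorem
provides $t_n\to\infty$ such that $\Psi_{t_n}$ converges locally uniformly to some $\Psi\not\equiv0$.
Since $|\Psi_t(w)|\le1/(1+\Im w)$ for all $t$, the function $\Psi$ is not constant. Its image is
therefore open, so $\Psi(w)=\psi(z)$ for some $w\in\HH$ and some $z\in\HH$ with rational coordinates. By
Hurwitz's theorem there are $w_n\to w$ with $\Psi_{t_n}(w_n)=\psi(z)$ for large $n$. In other words,
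$T_z=\infty$ and $f_{t_n}(z)\to w$. This contradicts Lemma \ref{lem::escape}.
\end{proof}

\section{Construction of the field---proof of Theorem \ref{thm::coupling}}\label{sec::coupling}

\begin{lemma}\label{lem::eta}
For each $z\in\HH$ we have $d\eta_t(z)=-2P_t(z)\,dB_t$ on $[0,T_z)$.
\end{lemma}

\begin{proof}
Let $\nu_t$ be the Stieltjes measure of $x\mapsto\arg(g_t(z)-V_t(x))$, taken on each half-line
separately. Then $\nu_t/\pi$ is the harmonic measure of $H_t$ seen from $z$, restricted to
$\R\setminus K_t$. The function $\lambda-\arg$ has boundary values $\lambda\sgn$, so Definition
\ref{def::levelline} says that
\[
\eta_t(z)=\lambda-\arg f_t(z)+\int\varphi\,d\nu_t .
\]
By \eqref{eqn::args}, the identity $\nu_t(I)=\nu_0(I)-\int_0^tP_s(z)\,d_s\mu_s(I)$ holds for every
bounded interval $I$ in a half-line. All three terms are finite measures in $I$, so it holds for all
Borel sets. Integrating $\varphi$ gives $d\int\varphi\,d\nu_t=-P_t(z)\,dA_t$. Using \eqref{eqn::args}
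again, $d\eta_t(z)=-P_t(z)(dW_t+dA_t)=-2P_t(z)\,dB_t$.
\end{proof}

Since $|\eta_t|\le\max(\lambda,\sup|F|)$, the process $\eta_t(z)$ almost surely has a limit as
$t\uparrow T_z$. We extend it to all $t\in[0,\infty]$ by freezing it at this limit. In the same way, we
freeze the decreasing process $G_t(z,w)$ at $T_z\wedge T_w$. Then $0\le G_t\le G$, and Lemma
\ref{lem::eta} and \eqref{eqn::hadamard} show that, for $z\ne w$,
\begin{equation}\label{eqn::martingales}
\eta_t(z)\quad\text{and}\quad\eta_t(z)\eta_t(w)+G_t(z,w)\quad\text{are bounded continuous martingales.}
\end{equation}
For real $p\in C_c^\infty(\HH)$, put $E_t(p)=\iint p(z)G_t(z,w)p(w)\,d^2z\,d^2w$.

\begin{lemma}\label{lem::positive}
We have $E_\infty(p)\ge0$ for all $p$.
\end{lemma}

\begin{proof}
Let $t_n(z)$ be the largest multiple of $1/n$ strictly below $T_z\wedge n$. The kernel
\[
\sum_{j\ge0}\mathbf 1_{\{t_n(z)=j/n\}}\,G_{j/n}(z,w)\,\mathbf 1_{\{t_n(w)=j/n\}}
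\]
is positive semidefinite, because $\{t_n=j/n\}\subset H_{j/n}$ and $G_{j/n}$ is the Green's function of
that domain. If $T_z=T_w$, the kernel tends to $G_\infty(z,w)$ as $n\to\infty$. If $T_z<T_w$, it vanishes
for large $n$. In this case $G_\infty(z,w)=0$ as well, since $\Im g_t(z)\to0$ as $t\uparrow T_z$ while
$g_t(w)$ converges in $\HH$. The lemma follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm::coupling}]
By Propositions \ref{prop::driving} and \ref{prop::curve}, it only remains to construct $h$. The
quadratic form $E_\infty$ is non-negative, and it is continuous on $C_c^\infty(\HH)$ because
$0\le G_\infty\le G$. Given $W$, Minlos' theorem therefore allows us to sample a Gaussian random
distribution $\Phi$ on $\HH$ with mean $\eta_\infty$ and covariance kernel $G_\infty$.

Fix $p$. By \eqref{eqn::martingales} and Fubini's theorem, $(\eta_t,p)$ and $(\eta_t,p)^2+E_t(p)$ are
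bounded continuous martingales. The process $E_t(p)$ is continuous and of finite variation, so
$(\eta_t,p)$ has quadratic variation $E_0(p)-E_t(p)$. Consequently $\exp(i(\eta_t,p)-E_t(p)/2)$ is a
bounded martingale. Its terminal value is $\E[e^{i(\Phi,p)}\mid W]$. Thus, for every stopping time
$\tau$,
\[
\E\bigl[e^{i(\Phi,p)}\bigm|\LF_\tau\bigr]=\exp\Bigl(i(\eta_\tau,p)-\tfrac12E_\tau(p)\Bigr).
\]
Since $\eta_0=F$, the case $\tau=0$ shows that $h=\Phi-F$ is a zero boundary GFF. For finite $\tau$, we
apply the identity to a countable dense family of test functions. It shows that, given $\LF_\tau$, the
field $h+F$ is Gaussian with mean $\eta_\tau$ and covariance kernel $G_\tau$. Its restriction to $H_\tau$
is therefore $\eta_\tau$ plus a zero boundary GFF in $H_\tau$, as required.
\end{proof}

We close with two remarks.

\begin{remark}
Suppose that $F(x)=\lambda(1+\rho^R([0,x]))$ for $x\ge0$ and $F(x)=-\lambda(1+\rho^L((x,0]))$ for $x<0$,
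where $\rho^L$ and $\rho^R$ are finite signed measures. By \eqref{eqn::tails} and Fubini's theorem, the
equation $W=2B-A$ becomes
\[
W_t=2B_t-\frac12\int_{\R_-}(V_t(x)-x)\,\rho^L(dx)-\frac12\int_{\R_+}(V_t(x)-x)\,\rho^R(dx).
\]
Away from collision times, its differential is the $\SLE_4(\rho^L;\rho^R)$ equation of \cite{PW17}.
\end{remark}

\begin{remark}
The strict positivity of $c$ was needed twice: for tightness in Section \ref{sec::driving}, and to have
$\alpha>0$ in Lemma \ref{lem::supermartingale}. The argument does not cover $c=0$. For data which is
non-trivial on one side only, that case is studied in \cite{LW21}.
\end{remark}

\end{document}
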